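# The cobordism distance from any torus knot to a two-strand torus knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smooth cobordism distance between $T_{2,n}$ and an arbitrary torus knot $T_{p,q}$. It is always the larger of the two lower bounds given by $\tau$ and $\upsilon=\Upsilon(1)$. We also determine exactly when the two knots are joined by an optimal cobordism, and show that an algebraic one then exists. This was previously known when $T_{p,q}$ has braid index $3$, $4$ or $6$. For $T_{m,m+1}$ it closes the gap between the construction $n\approx\frac23m^2$ of Orevkov and Feller and the upper bound $n\approx\frac34m^2$: the upper bound is attained exactly.

## 1. Introduction

The *cobordism distance* $d(K,K')$ is the least genus of a smooth connected oriented cobordism in $S^3\times[0,1]$ between the knots $K$ and $K'$. A cobordism is *optimal* if its genus is $|g_4(K)-g_4(K')|$. It is *algebraic* if it is the part of a smooth algebraic curve in $\mathbb C^2$ between two concentric round spheres transverse to the curve.

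### Previous results

* Feller [F] proved that optimal, or equivalently algebraic, cobordisms between $T_{2,n}$ and a knot $T_{3,m}$ of braid index 3 exist exactly for $n\le(5m-1)/3$. For $T_{4,m}$ of braid index 4 the condition is $n\le(5m-3)/2$. He computed the distance in both cases.
* Baader, Feller, Lewark and Zentner [BFLZ] computed the distance from $T_{2,n}$ to torus knots of braid index 6.
* Feller and Park [FP] classified the pairs of torus knots at distance one, with one undecided pair.
* For $T_{m,m}$ and $T_{m,m+1}$, Orevkov [O] and Feller [F, §5.2] obtained optimal cobordisms for $n\le\frac23m^2+O(m)$. For $T_{m,m+1}$ Feller proved the necessary condition $n\le(3m^2-2m+4)/4$, and left open whether the constant $\frac23$ can be improved.
* Baader, Lewark, Misev and Truöl [BLMT] found the *locally flat* distance between $T_{m,m+1}$ and $T_{2,n}$ for $n\ge\frac34m^2$, up to an error $O(m)$.

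### New results

Let $p,q\ge0$ be coprime. Cut a $p\times q$ rectangle into squares by the Euclidean algorithm, and let $m_1\ge m_2\ge\cdots$ be their side lengths. Put
$$
w(p,q)=\sum_i\Big\lfloor\frac{(m_i-1)^2}{4}\Big\rfloor,\qquad N(p,q)=(p-1)(q-1)+1-w(p,q).
$$

**Theorem A.** *Let $p,q\ge2$ be coprime and let $n\ge1$ be odd. Then*
$$
d(T_{2,n},T_{p,q})=\frac{w(p,q)+|n-N(p,q)|}{2}
=\max\big\{|\tau(T_{p,q})-\tau(T_{2,n})|,\ |\upsilon(T_{p,q})-\upsilon(T_{2,n})|\big\}.
$$
*The formula in terms of $\tau$ and $\upsilon$ remains true if either knot is replaced by its mirror image. If $p,q\ge3$, the following are equivalent:*

1. *there is an optimal cobordism between $T_{2,n}$ and $T_{p,q}$;*
2. *$n\le N(p,q)$;*
3. *there is an algebraic cobordism between $T_{2,n}$ and $T_{p,q}$.*

The values $N(3,m)=\lfloor(5m-1)/3\rfloor$, $N(4,m)=(5m-3)/2$ and $N(6,m)=4m-3$ recover the known cases. In braid index 5,
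$$N(5,5j+r)=16j+1,\ \ 16j+5,\ \ 16j+8,\ \ 16j+11\qquad\text{for } r=1,2,3,4.$$
Moreover
$$N(m,m+1)=\Big\lfloor\frac{3m^2-2m+4}{4}\Big\rfloor ,$$
so Feller's necessary condition for $T_{m,m+1}$ is sufficient.

The method also gives an exact answer for the link at infinity of a generic plane curve of even degree.

**Theorem B.** *Let $k\ge2$ and $n\ge1$. There is an algebraic cobordism with inner boundary $T_{2,n}$ and outer boundary $T_{2k,2k}$ if and only if $n\le3k^2-3k+2$.*

This is a statement about cobordisms. We do not claim that an algebraic curve of degree $2k$ with an $A_{n-1}$ singularity exists.

Finally, we compute for all torus knots the distance to the set of alternating knots, a quantity studied in [FLZ].

**Corollary C.** *The least genus of a cobordism from $T_{p,q}$ to an alternating knot is $\lceil w(p,q)/2\rceil$.*

### Method

The lower bounds are known, and the new content is the construction. Section 3 shows that when the strands of a braid travel in pairs, each crossing of two pairs can be removed with a single saddle. Sections 4 and 5 bring an arbitrary torus knot into such a paired form without wasting a saddle.

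We use several ideas from earlier work. Collecting crossings in every second Artin generator comes from [F] and [BFLZ]. Comparing torus knots with cables appears in [BLMT]. The descent in Section 5 is Batson's sequence of pinch moves [B], for which Jabuka and Van Cott [JV] computed $\upsilon$, although all our saddles are orientable. The braids in Lemma 6 are known as Coxeter braids; see [GL].

## 2. Conventions and quoted results

Let $\sigma_1,\dots,\sigma_{m-1}$ be the Artin generators of $B_m$, and let $\delta_m=\sigma_1\cdots\sigma_{m-1}$. The closure of $\delta_p^q$ is $T_{p,q}$. The braid relations give
$$
\delta_m\sigma_i=\sigma_{i+1}\delta_m\quad(1\le i\le m-2),\qquad \delta_m^2=\delta_{m-1}^2\,\sigma_{m-1}\sigma_{m-2}\quad(m\ge3). \tag{1}
$$

A *deletion* removes one positive letter $\sigma_i$ from some word representing a braid. The word may contain negative letters, so inserting $\sigma_i^{-1}$ anywhere is also a deletion. We write $\alpha\to_c\alpha'$ if $c$ successive deletions turn $\alpha$ into $\alpha'$. This relation is preserved by left and right multiplication. We write $\alpha\leadsto_c\alpha'$ if conjugations are allowed as well. Each deletion changes the closure by one oriented saddle.

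We quote four results. Write $g=(p-1)(q-1)/2$.

**(Q1)** [OS, OSS] Both $|\tau(K)-\tau(K')|$ and $|\upsilon(K)-\upsilon(K')|$ are at most $d(K,K')$. Both invariants change sign under mirroring. We have $\tau(T_{p,q})=g_4(T_{p,q})=g$, and $\tau+\upsilon=0$ on alternating knots.

**(Q2)** [FK, Propositions 2.1 and 2.2] $\upsilon(T_{p,q})=-\sum_i\lfloor m_i^2/4\rfloor$.

**(Q3)** [KM, Ru] The part of a smooth algebraic curve inside a round ball with transverse boundary maximizes the Euler characteristic among smooth oriented surfaces in the ball with the same boundary and no closed components. In particular, algebraic cobordisms between knots are optimal.

**(Q4)** [F, Lemma 6] If $\beta,\beta'\in B_m$ are quasipositive and $\beta\leadsto_c\beta'$, there is an algebraic cobordism with outer boundary the closure of $\beta$ and inner boundary the closure of $\beta'$.

Induction along the Euclidean algorithm gives $\sum m_i^2=pq$ and $\sum m_i=p+q-1$. Hence $g=\sum m_i(m_i-1)/2$, and (Q2) becomes
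$$\upsilon(T_{p,q})=w(p,q)-g. \tag{2}$$

Call a braid in $B_m$ *thin* if it has the form
$$\delta_m^2\,\sigma_{m-1}^{c_{m-1}}\sigma_{m-2}^{c_{m-2}}\cdots\sigma_1^{c_1},\qquad c_i\in\mathbb Z .$$

**Lemma 1.** *A thin braid in $B_m$ with exponent sum $e$ has closure $T_{2,n}$, where $n=e-m+2$. It is quasipositive if $n\ge0$.*

*Proof.* This is clear for $m=2$. For $m\ge3$, use (1) and $\sigma_{m-1}\sigma_{m-2}\sigma_{m-1}^c=\sigma_{m-2}^c\sigma_{m-1}\sigma_{m-2}$ to write the braid as
$$\delta_{m-1}^2\,\sigma_{m-2}^{c_{m-1}}\cdot\sigma_{m-1}\cdot\sigma_{m-2}^{1+c_{m-2}}\sigma_{m-3}^{c_{m-3}}\cdots\sigma_1^{c_1}.$$
The letter $\sigma_{m-1}$ occurs once. Removing it is a Markov destabilization and leaves a thin braid in $B_{m-1}$ with the same $n$. Reinserting it preserves quasipositivity. The lemma follows by induction. ∎

## 3. Braids with paired strands

In this section $p=2k+1\ge3$ and $\delta=\delta_p$. We regard strand 1 as single, and strands $2i,2i+1$ as the $i$-th pair. Put
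$$
y_i=\sigma_{2i}\ \ (1\le i\le k),\qquad X_0=\sigma_1\,y_1^2\,\sigma_1,\qquad X_i=\sigma_{2i+1}\,y_iy_{i+1}\,\sigma_{2i+1}\ \ (1\le i<k).
$$
Thus $y_i$ twists the $i$-th pair, $X_0$ takes the first pair once around the single strand, and $X_i$ crosses two neighbouring pairs.

Let $H$ be the abelian group generated by the $y_i$. The braid $X_0$ commutes with $H$. For $i\ge1$, conjugation by $X_i$ exchanges $y_i$ and $y_{i+1}$ and fixes the other $y_j$. So all $X_i$ normalize $H$.

**Lemma 2.** *Let $W=X_{i_1}\cdots X_{i_\ell}$. Then $W\to_\ell hE$ for some $h\in H$, where $E=\sigma_{2i_1+1}\cdots\sigma_{2i_\ell+1}$.*

*Proof.* We use induction on $\ell$, the case $\ell=0$ being trivial. Write $W=X_iW'$ with $W'\to_{\ell-1}h'E'$. Then
$$W\to_{\ell-1}X_ih'E'=h''X_iE'$$
for some $h''\in H$. Deleting the first letter of $X_i$ leaves an element of $H$ followed by $\sigma_{2i+1}E'$. ∎

The next step cancels, in advance, the twists that Lemma 2 creates on all pairs but one.

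**Proposition 3.** *Let $W$ be a positive word of length $\ell$ in $X_0,\dots,X_{k-1}$ that commutes with every element of $H$. For every $h\in H$ there is a thin braid $\beta$ with*
$$\sigma_1X_1\cdots X_{k-1}\,W\,h\ \leadsto_\ell\ \beta .$$

*Proof.* By (1) and $\delta_3^2=\sigma_2\sigma_1\sigma_2^2$,
$$\delta^2=y_1\sigma_1y_1^2\,X_1\cdots X_{k-1}=y_1\,\sigma_1X_1\cdots X_{k-1}\,y_k^2 .$$
So conjugating the given braid by $y_1$ produces $\delta^2h_1W$ for some $h_1\in H$.

For $2\le i\le k$, (1) gives $y_i\delta^2=\delta^2y_{i-1}$. Since $W$ commutes with $H$,
$$y_i\,(\delta^2h_1W)\,y_i^{-1}=\delta^2\,(y_{i-1}y_i^{-1}h_1)\,W .$$
Thus, up to conjugacy, we may replace $h_1$ by any element of $H$ with the same exponent sum.

Lemma 2 gives $W\to_\ell h_0E$. Choose $h_1$ so that $h_1h_0=y_k^c$ for some $c\in\mathbb Z$. Then
$$\delta^2h_1W\to_\ell\delta^2\sigma_{p-1}^cE .$$
The word $E$ involves only the commuting generators $\sigma_{p-2},\sigma_{p-4},\dots,\sigma_1$. So this braid is thin. ∎

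**Example.** In $B_5$, the proof of Lemma 2 gives $\delta^5=y_1^2y_2^2(X_0X_1)^2\to_4y_1^6y_2^6\sigma_1^2\sigma_3^2$. The braid $\delta^7$ is conjugate to $\delta^2y_1^{-6}y_2^{6}\delta^5$, so
$$\delta^7\leadsto_4\delta^2\sigma_4^{12}\sigma_3^2\sigma_1^2 .$$
This is a cobordism of genus two between $T_{5,7}$ and $T_{2,21}$.

## 4. Layers

### Layers and joins

We consider closed braids in $M=(\mathbb R/\mathbb Z)\times\mathbb C^*$, that is, links transverse to all pages $\{t\}\times\mathbb C^*$. A *ray* is a set $\{t\}\times\mathbb R_{>0}z$. The rays form a torus $\mathbb T$ with coordinates $t$ and $\theta=\arg z/2\pi$. Positive half twists are counterclockwise.

A *layer* is a closed braid $J\subset M$ with two distinct marked points $x^-,x^+\in J$ such that

* $x^-$ is the innermost point of $J$ on its ray, and
* $x^+$ is the outermost point of $J$ on its ray.

We write $J\simeq J'$ if the two layers are isotopic through layers. Via $\mathbb C^*\subset\mathbb C$, a layer with $m$ strands determines a conjugacy class in $B_m$, which depends only on its $\simeq$-class.

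For a sign $\varepsilon=\pm1$, the *join* $J_1*^\varepsilon J_2$ is defined as follows.

1. Translate $J_2$ in the group $M$ so that it lies entirely at larger $|z|$ than $J_1$, with $x^-(J_2)$ on the ray of $x^+(J_1)$.
2. Insert a half twist of sign $\varepsilon$ in a small neighbourhood of the radial segment between these two points. The interior of this segment misses both braids.
3. Keep $x^-(J_1)$ and $x^+(J_2)$ as the marked points.

The segment is disjoint from the inward half-ray at $x^-(J_1)$ and from the outward half-ray at $x^+(J_2)$. So the result is a layer. The translation is unique up to a scale factor ranging over an interval, and the construction can be carried out continuously along isotopies of layers. Hence the join is well defined on $\simeq$-classes.

The join is associative. Indeed, both $(J_1*^\varepsilon J_2)*^{\varepsilon'}J_3$ and $J_1*^\varepsilon(J_2*^{\varepsilon'}J_3)$ consist of three nested layers with the same two half twists inserted. We abbreviate $*^{+}$ to $*$.

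For coprime $a\ge1$ and $b$, let $\langle a,b\rangle$ be the knot $\{(as,e^{2\pi ibs}):s\in\mathbb R/\mathbb Z\}$ with any two distinct marked points. The choice does not matter, since the space of ordered pairs of distinct points on a circle is connected. This layer determines the conjugacy class of $\delta_a^b$. Put $[u]=\langle1,u\rangle$.

**Lemma 4.** *If $a,a'\ge1$ and $\varepsilon=ba'-ab'\in\{\pm1\}$, then*
$$\langle a,b\rangle*^\varepsilon\langle a',b'\rangle\simeq\langle a+a',b+b'\rangle .$$

*Proof.* The two knots project to straight circles in $\mathbb T$ that meet in exactly one point, namely the ray used for the join. Take a small rectangle $U\subset\mathbb T$ around this point. Over $U$ we see a two-strand braid containing neither marked point of the join. Such a braid is determined, up to isotopy fixing its ends, by the total rotation of the vector from one strand to the other. We use the coordinate $\log z$ and the vector from the initially inner strand to the initially outer strand.

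Suppose $\varepsilon=1$, so the inner knot has the larger slope. Without the half twist, the argument of the vector decreases from some $\varphi\in(0,\pi/2)$ through $0$ to some $-\varphi'\in(-\pi/2,0)$. With the positive half twist it goes from $\varphi$ to $\pi-\varphi'$. We can therefore isotope the braid over $U$ so that the vector stays in the open upper half-plane. For $\varepsilon=-1$ the same argument applies with the lower half-plane.

The two strands over $U$ now have disjoint projections. So the join, which is a knot, projects to an embedded curve in $\mathbb T$ of class $(a+a',b+b')$, transverse to the circles $t=\text{const}$. Push the knot radially to $|z|=1$ and straighten it through such curves. Throughout this last isotopy each ray meets the knot at most once, so it is an isotopy of layers. ∎

Take $1,\dots,k\in\mathbb C^*$ as base points. Let $L_i$ be the braid in $\mathbb C^*$ in which the point $i$ travels once counterclockwise around the circle $|z|=i$. These braids satisfy the standard relation $L_{i+1}=\sigma_iL_i\sigma_i$.

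**Lemma 5.**

(a) *Consider a word consisting, in any order, of the letters $\sigma_1^{\varepsilon_1},\dots,\sigma_{k-1}^{\varepsilon_{k-1}}$ once each and of powers of the $L_i$ with total exponents $u_i$. Mark its closure by $x^-=(0,1)$ and, if $k\ge2$, by $x^+=(0,k)$. This layer is $[u_1]*^{\varepsilon_1}\cdots*^{\varepsilon_{k-1}}[u_k]$.*

(b) $[u]*^-[u']\simeq[u+1]*[u'-1]$.

*Proof.* (a) Without the letters $\sigma_i^{\varepsilon_i}$, the closure consists of one-strand braids on the tori $|z|=i$ with winding numbers $u_i$. Each $\sigma_i^{\varepsilon_i}$ inserts a half twist along a radial segment between two consecutive ones. This is the definition of the join.

(b) Apply (a) to both sides of $L_1^u\sigma_1^{-1}L_2^{u'}=L_1^{u+1}\sigma_1L_2^{u'-1}$. ∎

Define the *weight* of a sequence by $\lambda(u_1,\dots,u_k)=\sum_i(2i-1)u_i$.

**Lemma 6.** *Let $a\ge1$ and $b\ge0$ be coprime. Then $\langle a,b\rangle\simeq[u_1]*\cdots*[u_a]$ for integers $u_i\ge0$ with sum $b$ and weight $ab-a+1$. If $b\ge1$, we can take $u_1\ge1$.*

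*Proof.* This is clear for $a=1$. If $a\ge2$, then $b\ge1$. Choose $1\le a'<a$ and $b'$ with $b'a-a'b=1$, and put $(a'',b'')=(a-a',b-b')$. Then $b'\ge1$ and $b'a''-a'b''=1$. Also $b''\ge0$, because $ab''=a''b-1$.

By Lemma 4, $\langle a,b\rangle\simeq\langle a',b'\rangle*\langle a'',b''\rangle$. Concatenate the two sequences given by induction. The first entry is positive, the sum is $b$, and the weight is
$$(a'b'-a'+1)+(a''b''-a''+1)+2a'b''=ab-a+1.\qquad∎$$

### Doubles

Let $J$ be a layer and let $\eta>0$ be small. Form $J\cup(1+\eta)J$, where the scaling acts on $z$, and mark the points $x^-$ and $(1+\eta)x^+$. Then insert any number of half twists, of any signs, along short radial segments $[x,(1+\eta)x]$ with $x\in J\setminus\{x^\pm\}$. Any layer equivalent to the result is called a *double* of $J$.

An isotopy of layers can be doubled, with $\eta$ uniformly small. So equivalent layers have the same doubles.

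For either sign $\varepsilon$, the join $\langle a,b\rangle*^\varepsilon\langle a,b\rangle$ is a double of $\langle a,b\rangle$. To see this, take the second copy to be $(1+\eta)$ times the first. Choose $x^+$ of the first copy and $x^-$ of the second on a common ray, and the other two marked points on distinct rays.

**Lemma 7.** *Let $D_1,D_2$ be doubles of $J_1,J_2$. Then $(3+\varepsilon)/2$ deletions turn $D_1*^\varepsilon D_2$ into a double of $J_1*^-J_2$. The deletions take place near the joining segment, so they can also be performed inside any longer join.*

*Proof.* Place $J_1$ and $J_2$ as for their join. Near the joining segment the doubles have four strands, which we number $1,\dots,4$ from the inside. Inserting $\sigma_2^\varepsilon$ there gives $D_1*^\varepsilon D_2$.

Put $X=\sigma_2\sigma_1\sigma_3\sigma_2$. The braid $X^{-1}$ is the double of a negative half twist. So inserting $hX^{-1}h'$ instead, with any $h,h'$ in the group generated by $\sigma_1$ and $\sigma_3$, gives a double of $J_1*^-J_2$. Now
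$$
\sigma_2^{-1}=\sigma_1\sigma_3\cdot\sigma_2\cdot X^{-1}\ \to_1\ \sigma_1\sigma_3X^{-1},
$$
and hence
$$
\sigma_2=\sigma_1\sigma_2\sigma_1\sigma_2^{-1}\sigma_1^{-1}\ \to_1\ \sigma_1^2\sigma_2^{-1}\sigma_1^{-1}\ \to_1\ \sigma_1^3\sigma_3X^{-1}\sigma_1^{-1}.\qquad∎
$$

## 5. Proof of Theorem A and Corollary C

### The descent

Call a coprime pair $(p,q)$ *admissible* if $p\ge1$ is odd, $q\ge0$, and either $q$ is even or $q\ge p$. Every positive torus knot is $T_{p,q}$ for an admissible pair, after exchanging $p$ and $q$ if necessary.

Let $(p,q)$ be admissible with $p\ge3$. Then $q\ge2$. Choose integers $a,b$ with
$$1\le a\le\tfrac{p-1}{2},\qquad qa-pb=\varepsilon\in\{\pm1\}.$$
Since $qa\ge2$, we have $b\ge1$. Put $(p',q')=(p-2a,q-2b)$. Then $p'\ge1$ is odd, and
$$q'a-p'b=\varepsilon,\qquad pq'=qp'+2\varepsilon .$$
The first equation shows that $p'$ and $q'$ are coprime. The second shows that $q'\ge0$. If $q$ is odd, then $q\ge p+2$, and the second equation gives $q'\ge p'$. So $(p',q')$ is admissible.

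Iterating, we obtain admissible pairs $(p_0,q_0)=(1,j),\dots,(p_s,q_s)=(p,q)$ with
$$
(p_i,q_i)=(p_{i-1},q_{i-1})+2(a_i,b_i),\qquad a_i,b_i\ge1,\qquad \varepsilon_i:=q_{i-1}a_i-p_{i-1}b_i=\pm1. \tag{3}
$$

By (2), the next lemma is equivalent to the formula for $\upsilon$ in [JV]. We include a short proof.

**Lemma 8.** $\displaystyle w(p,q)=\sum_{i=1}^s\Big[(a_i-1)(b_i-1)+p_{i-1}b_i+\frac{\varepsilon_i-1}{2}\Big].$

*Proof.* Let $f(p,q)$ be the number of odd $m_i$. The formulas for $\sum m_i^2$ and $\sum m_i$ give
$$4w(p,q)=pq-2p-2q+2+f(p,q).$$

We claim that $f(u+2v)=f(u)+2$ whenever $u,v\in\mathbb Z_{\ge0}^2$ form a basis of $\mathbb Z^2$. This is immediate if $\{u,v\}=\{(1,0),(0,1)\}$. Otherwise the determinant condition forces $u$ and $v$ to lie weakly on the same side of the diagonal. By symmetry, assume both lie in $\{x\le y\}$.

Apply $(x,y)\mapsto(x,y-x)$ to both vectors. This lowers $f$ by 1 when $x$ is odd and preserves it when $x$ is even. Since $u$ and $u+2v$ have first coordinates of equal parity, $f(u+2v)-f(u)$ is unchanged. The claim follows by induction on the sum of the coordinates of $u$ and $v$.

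Consequently
$$4\big(w(p_i,q_i)-w(p_{i-1},q_{i-1})\big)=4a_ib_i+2p_{i-1}b_i+2q_{i-1}a_i-4a_i-4b_i+2 .$$
Substitute $q_{i-1}a_i=p_{i-1}b_i+\varepsilon_i$ and sum over $i$, using $w(1,j)=0$. ∎

### The construction

**Proposition 9.** *If $(p,q)$ is admissible and $p\ge3$, then $\delta_p^q\leadsto_{w(p,q)}\beta$ for some thin braid $\beta\in B_p$.*

*Proof.* Write $p=2k+1$, so that $k=a_1+\dots+a_s$.

*Step 1: split into doubles.* By (3) and two applications of Lemma 4,
$$\langle p_i,q_i\rangle\simeq\langle p_{i-1},q_{i-1}\rangle*^{\varepsilon_i}\langle a_i,b_i\rangle*^{\varepsilon_i}\langle a_i,b_i\rangle .$$
Hence
$$\langle p,q\rangle\simeq[j]*^{\varepsilon_1}D_1*^{\varepsilon_2}D_2*^{\varepsilon_3}\cdots*^{\varepsilon_s}D_s ,$$
where $D_i$ is a double of $\langle a_i,b_i\rangle$.

*Step 2: merge the doubles.* Apply Lemma 7 at the joins numbered $2,\dots,s$. This uses
$$c=\sum_{i=2}^s\frac{3+\varepsilon_i}{2} \tag{4}$$
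deletions. It produces $[j]*^{\varepsilon_1}D$, where $D$ is a double of
$$J=\langle a_1,b_1\rangle*^-\cdots*^-\langle a_s,b_s\rangle .$$

*Step 3: make $J$ positive.* Expand each $\langle a_i,b_i\rangle$ by Lemma 6. Each block of entries is nonnegative and begins with a positive entry, since $b_i\ge1$. The $i$-th block has sum $b_i$ and is preceded by $(p_{i-1}-1)/2$ entries. So its contribution to the weight of the whole sequence is
$$a_ib_i-a_i+1+(p_{i-1}-1)b_i=(a_i-1)(b_i-1)+p_{i-1}b_i .$$

Now apply Lemma 5(b) at each of the $s-1$ negative joins. Each application moves one unit from the first entry of a block to the preceding entry, which lowers the weight by 2. We obtain
$$J\simeq[u_1]*\cdots*[u_k],\qquad u_1\ge1,\quad u_2,\dots,u_k\ge0,$$
with weight
$$\lambda=\sum_{i=1}^s\big[(a_i-1)(b_i-1)+p_{i-1}b_i\big]-2(s-1). \tag{5}$$

*Step 4: read off a braid word.* Put $r=(1-\varepsilon_1)/2\in\{0,1\}$. By Lemma 5(a) we may take $J$ to be the closure of
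$$L_1^r\,\sigma_1\cdots\sigma_{k-1}\,L_1^{u_1-r}L_2^{u_2}\cdots L_k^{u_k},$$
with $x^-$ on the first strand at time 0.

View $[j]*^{\varepsilon_1}D$ as a closed braid in $(\mathbb R/\mathbb Z)\times\mathbb C$. The strand $[j]$ runs close to $z=0$ and can be straightened to this axis. It becomes the single strand of Section 3, and the join contributes the letter $\sigma_1^{\varepsilon_1}$ at time 0.

Up to factors in $H$, doubling turns $\sigma_i$ into $X_i$ and $L_1$ into $X_0$. It therefore turns $L_i$ into
$$\Lambda_i=X_{i-1}\cdots X_1X_0X_1\cdots X_{i-1},$$
a word of length $2i-1$. The extra half twists of $D$ also lie in $H$. As the $X_i$ normalize $H$, we can move all factors from $H$ to the right end. The resulting braid is
$$\sigma_1^{\varepsilon_1}X_0^r\,X_1\cdots X_{k-1}\,W\,h,\qquad W=\Lambda_1^{u_1-r}\Lambda_2^{u_2}\cdots\Lambda_k^{u_k},\quad h\in H .$$
If $\varepsilon_1=-1$, then $\sigma_1^{-1}X_0=y_1^2\sigma_1$, and we move $y_1^2$ to the right end by conjugation. In both cases the braid is conjugate to $\sigma_1X_1\cdots X_{k-1}Wh'$ with $h'\in H$.

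*Step 5: remove $W$.* The word $W$ is positive of length $\lambda-r$. Each $\Lambda_i$ induces the trivial permutation of $y_1,\dots,y_k$, so $W$ commutes with $H$. Proposition 3 therefore reaches a thin braid with $\lambda-r$ further deletions.

By (4), (5) and Lemma 8, the total number of deletions is
$$c+\lambda-r=\sum_{i=1}^s\Big[(a_i-1)(b_i-1)+p_{i-1}b_i+\frac{\varepsilon_i-1}{2}\Big]=w(p,q).\qquad∎$$

### Proof of Theorem A

We may assume that $(p,q)$ is admissible, so $p\ge3$. Write $T=T_{p,q}$, $w=w(p,q)$ and $N=N(p,q)=2g+1-w$.

The thin braid $\beta$ of Proposition 9 has exponent sum $(p-1)q-w$. By Lemma 1 its closure is $T_{2,N}$. The braid $\beta_n=\beta\sigma_1^{\,n-N}$ is also thin, and its closure is $T_{2,n}$.

Thus $T$ and $T_{2,n}$ are related by $w+|n-N|$ saddles. A cobordism between knots made only of saddles is connected, so
$$
d(T_{2,n},T)\le\frac{w+|n-N|}{2}=\max\Big\{g-\frac{n-1}{2},\ \ w-g+\frac{n-1}{2}\Big\}.
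$$
By (Q1) and (2), the two entries are $\tau(T)-\tau(T_{2,n})$ and $\upsilon(T)-\upsilon(T_{2,n})$. Their absolute values are at most $d(T_{2,n},T)$. This proves both formulas.

Mirroring both knots changes nothing. If exactly one is mirrored, the difference of the $\tau$-invariants has absolute value $g+\frac{n-1}{2}$. This is the genus of a cobordism passing through the unknot, so the formula again follows from (Q1).

Now let $p,q\ge3$. Then $m_1\ge3$, so $w>0$.

(2)⇒(3). If $n\le N$, then $\delta_p^q\leadsto_{w+N-n}\beta_n$, and $\beta_n$ is quasipositive by Lemma 1. Apply (Q4).

(3)⇒(1). This is (Q3).

(1)⇒(2). If $n>N$, then
$$\Big|g-\frac{n-1}{2}\Big|=\frac{|w-(n-N)|}{2}<\frac{w+(n-N)}{2}=d(T_{2,n},T),$$
so no optimal cobordism exists. ∎

### Proof of Corollary C

By (2), $\tau(T_{p,q})+\upsilon(T_{p,q})=w$. If $K$ is alternating, then $\tau(K)+\upsilon(K)=0$, so (Q1) gives $w\le2\,d(K,T_{p,q})$.

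Conversely, $N\equiv w+1\pmod 2$. Take $n=N$ if $w$ is even and $n=N+1$ if $w$ is odd. By Theorem A, the alternating knot $T_{2,n}$ is at distance $\lceil w/2\rceil$ from $T_{p,q}$. ∎

## 6. Proof of Theorem B

*Existence.* We keep the notation of Section 3 and identify $B_{2k}$ with the subgroup of $B_{2k+1}$ generated by $\sigma_2,\dots,\sigma_{2k}$. Then $\delta_{2k}$ becomes $\gamma=\sigma_2\cdots\sigma_{2k}$. From (1),
$$\gamma^2=y_1^2X_1\cdots X_{k-1},\qquad \sigma_{2i+1}\gamma=\gamma y_i\quad(1\le i<k).$$
Deleting the odd generators gives $\gamma\to_{k-1}y_1\cdots y_k\in H$.

Put $W=(X_1\cdots X_{k-1})^{k-2}$. Using these relations and Lemma 2, we find $h_1,\dots,h_4\in H$ with
$$
\gamma^{2k}=\gamma^2\cdot\gamma^{2k-4}\cdot\gamma\cdot\gamma\ \to_{k-1}\ \gamma^2h_1W\gamma\ \to_{(k-1)(k-2)}\ \gamma^2h_2E\gamma=\gamma^2h_2\gamma h_3\ \to_{k-1}\ \gamma^2h_4 .
$$
The last braid is thin in $B_{2k}$, and we have used $k(k-1)$ deletions. By Lemma 1 its closure is $T_{2,n_0}$, where
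$$n_0=2k(2k-1)-k(k-1)-2k+2=3k^2-3k+2 .$$
Further deletions give quasipositive thin braids with closure $T_{2,n}$ for every $1\le n\le n_0$. Now apply (Q4).

*Necessity.* This is the classical double cover argument. Let $C$ be an algebraic cobordism as in the statement. The fibre surfaces of positive torus links are pieces of algebraic curves, so (Q3) gives
$$\chi(C)=\big(1-(2k-1)^2\big)-(2-n).$$

Fill the inner boundary with the fibre surface of $T_{2,n}$, pushed into the inner ball. The link $T_{2k,2k}$ is isotopic to a union of $2k$ Hopf fibres. So we can cap it off in $\mathbb{CP}^2$, outside the outer ball, with $2k$ disjoint discs that each meet the line at infinity once positively. We obtain a smooth closed surface $\Sigma\subset\mathbb{CP}^2$ of degree $2k$ with $\chi(\Sigma)=6k-4k^2$.

By the maximum principle, every component of $C$ meets the outer sphere. Hence every component of $\Sigma$ has positive degree. Two such components would intersect, so $\Sigma$ is connected.

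Let $Z$ be the double cover of $\mathbb{CP}^2$ branched along $\Sigma$. By the standard formulas for such covers [Ro],
$$b_1(Z)=0,\qquad\chi(Z)=6-\chi(\Sigma)=4k^2-6k+6,\qquad\operatorname{sign}(Z)=2-\tfrac12(2k)^2=2-2k^2 .$$
Thus $b_2^-(Z)=3k^2-3k+1$. The preimage of the inner ball has the negative definite intersection form $A_{n-1}$, of rank $n-1$. Therefore $n-1\le3k^2-3k+1$. ∎
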